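\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm I}

\title{Boundary layer tails in periodic homogenization by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives an elementary proof of a theorem of Prange: in a half-space with an arbitrary irrational normal, the boundary layer corrector of a periodic elliptic system converges to a constant, which is given by an explicit formula and does not depend on the position of the boundary. We use neither estimates on oscillating Green or Poisson kernels nor a maximum principle. A change of unknown turns the system into one with constant coefficients, whose source term contains a tangential derivative. In each Fourier mode this derivative cancels the small divisor, and the theorem follows by dominated convergence. The convergence obtained is uniform along the boundary.
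\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the limit, as $y\cdot n\to\infty$, of the solution $v_{bl}=v_{bl}(y)\in\R^N$ to
\begin{equation}\label{sysbl}
\left\{\begin{array}{rll}
-\nabla\cdot A(y)\nabla v_{bl}&=0,& y\cdot n>a,\\
v_{bl}&=v_0(y),& y\cdot n=a.
\end{array}\right.
\end{equation}
Here $d\geq2$, $N\geq1$, $n\in\mathbb S^{d-1}$ and $a\in\R$. We write $\Omega_{n,a}:=\{y\in\R^d:\ y\cdot n>a\}$. Greek indices run from $1$ to $d$ and are summed when repeated, so that $\nabla\cdot A\nabla v=\partial_\alpha(A^{\alpha\beta}\partial_\beta v)$ with $A^{\alpha\beta}(y)\in M_N(\R)$. The standing hypotheses are:
\begin{description}
\item[(A1) ellipticity] for some $\lambda>0$, all $y\in\R^d$ and all $p=(p_\alpha)\in(\R^N)^d$,
\[
A^{\alpha\beta}(y)p_\beta\cdot p_\alpha\geq\lambda|p|^2;
\]
\item[(A2) periodicity] $A$ and $v_0$ are $\Z^d$-periodic;
\item[(A3) regularity] $A$ and $v_0$ are of class $C^\infty$ on $\R^d$.
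\end{description}

\subsection{Correctors and boundary layers}

The correctors $\chi^\gamma\in C^\infty(\T^d;M_N(\R))$ are the mean-zero solutions of the cell problem below, and they determine the homogenized tensor $A^0$:
\begin{equation}\label{cell}
\partial_\alpha\bigl(A^{\alpha\gamma}+A^{\alpha\beta}\partial_\beta\chi^\gamma\bigr)=0,
\qquad
A^{0,\alpha\gamma}:=\int_{\T^d}\bigl(A^{\alpha\gamma}+A^{\alpha\beta}\partial_\beta\chi^\gamma\bigr).
\end{equation}
We denote by $\chi^{*,\gamma}$ the correctors of the adjoint tensor $A^{*,\alpha\beta}:=(A^{\beta\alpha})^T$, which also satisfies (A1)--(A3).

The two-scale approximation $u^0+\varepsilon\chi^\alpha(x/\varepsilon)\partial_\alpha u^0$ of a Dirichlet problem for $-\nabla\cdot A(x/\varepsilon)\nabla$ misses the boundary condition by an oscillating term of size $\varepsilon$. Correcting this error near a boundary point leads to \eqref{sysbl} with $v_0=-\chi^\alpha$. The limit of $v_{bl}$, called the boundary layer tail, then provides the Dirichlet data for the next term of the expansion.

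\subsection{Earlier work on the boundary layer system}

Three situations have been distinguished.
\begin{description}
\item[(RAT)] If $n\in\R\mathbb Q^d$, the problem is periodic along the boundary. The solution converges exponentially fast to a tail, which in general depends on $a$ \cite{MV97,AA99}.
\item[(DIV)] If the distance from $\xi\in\Z^d\setminus\{0\}$ to the line $\R n$ is at least $c|\xi|^{-\tau}$ for some $c,\tau>0$, G\'erard-Varet and Masmoudi \cite{GVM11} proved convergence faster than any power, to a tail independent of $a$. They lift \eqref{sysbl} to $\T^d\times(0,\infty)$ and use the lower bound as a substitute for Poincar\'e's inequality.
\item[(IRR)] For arbitrary $n\notin\R\mathbb Q^d$, convergence is due to Prange \cite[Theorem 1.2]{Pra13}. It can be very slow \cite{Pra13,Ale16}.
\end{description}

The proof in \cite{Pra13} starts from the kernel bounds of Avellaneda and Lin \cite{AL87}, in the half-space form given in \cite{GVM12}. It establishes an asymptotic expansion of the Poisson kernel and averages this expansion along the boundary. A further estimate on differences of Green kernels gives the independence of $a$.

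The shortest earlier route to the existence of the tail that we know of is that of Feldman and Zhang \cite[Section 5.1]{FZ19}. It needs no kernel expansion, does not aim at a formula for the tail, and also covers nonlinear scalar equations. For systems, it relies on the large-scale regularity theory of Avellaneda and Lin and on the $L^\infty$ estimate that follows from their Poisson kernel bounds. The same theory is used in \cite{GVM12,AKMP17,SZ20} to show that the lifted solution is bounded. The formula for the tail is written as an integral over the torus in \cite{AKMP17,SZ20}, and the recent work \cite{Mos26} takes Prange's theorem as its starting point for computing the tail.

\subsection{Outline of the result and strategy}

Set $A^0_n:=n_\alpha n_\beta A^{0,\alpha\beta}\in M_N(\R)$. For a function $f$ on $\partial\Omega_{n,0}$, let $\mathcal M\{f\}$ be the limit of its averages over $\partial\Omega_{n,0}\cap B(0,R)$ as $R\to\infty$. We prove the following statement, which contains \cite[Theorem 1.2]{Pra13}.

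\begin{theo}\label{main}
Assume \emph{(A1)--(A3)} and $n\notin\R\mathbb Q^d$.
\begin{enumerate}
\item For every $a\in\R$, system \eqref{sysbl} has exactly one solution $v_{bl}$ in $C^\infty(\overline{\Omega_{n,a}})\cap L^\infty(\Omega_{n,a})$. It satisfies
\begin{equation}\label{graddecay}
\|\nabla v_{bl}\|_{L^\infty(\{y\cdot n>t\})}\xrightarrow[t\to\infty]{}0,
\qquad
\int_a^\infty\|\nabla v_{bl}\|^2_{L^\infty(\{y\cdot n=t\})}\,dt<\infty.
\end{equation}
\item There is a vector $v^\infty_{bl}\in\R^N$, the same for all $a$, such that
\[
\sup_{y\cdot n>a+t}\bigl|v_{bl}(y)-v_{bl}^\infty\bigr|\xrightarrow[t\to\infty]{}0,
\]
uniformly with respect to $a$.
\item Let $v_{bl}^{*,\alpha}$ be the bounded matrix-valued solution of \eqref{sysbl} in $\Omega_{n,0}$ with coefficients $A^*$ and data $-\chi^{*,\alpha}$. Then
\begin{equation}\label{formula}
v^\infty_{bl}=(A^0_n)^{-1}\,n_\alpha n_\gamma\,
\mathcal M\Bigl\{\bigl(\delta_{\alpha\beta}\Id+\partial_\beta\chi^{*,\alpha}+\partial_\beta v_{bl}^{*,\alpha}\bigr)^TA^{\beta\gamma}v_0\Bigr\}.
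\end{equation}
\end{enumerate}
\end{theo}

Formula \eqref{formula} is formula (6.4) of \cite{Pra13}; see Remark \ref{remgreen}. The convergence is stated there as locally uniform in the tangential variable.

The idea is as follows. The lifted solution $V(\theta,t)$ has finite energy, so each of its nonzero Fourier modes in $\theta$ tends to $0$ as $t\to\infty$. The difficulty is to sum the modes. The energy bounds the mode $\xi$ only up to a factor $|k|^{-1/2}$, where $k$ is the tangential part of $2\pi\xi$, and no lower bound on $|k|$ is available. We subtract from $V$ an explicit multiple of its gradient, which tends to $0$. The difference solves the \emph{homogenized} system, with a source term that carries a tangential derivative. This supplies a factor $|k|$, and so $|k|^{-1/2}$ becomes $|k|^{1/2}$.

Several ingredients are borrowed, and are reproved below in the form needed. The lifted system and its energy estimates come from \cite{GVM11}. The identity of Lemma \ref{lemid} is a form of Tartar's method of oscillating test functions, written with flux correctors \cite{JKO94}. It is familiar from the theory of the homogenization commutator \cite{DGO20,JO22}. The uniqueness statement is known (see \cite[Section 2]{SZ20}), and we obtain it by a standard blow-down argument in the spirit of \cite{AL87,AL89}. Computing the tail by a Green identity goes back to \cite{MV97} in the rational case. What we believe to be new is the change of unknown and the resulting estimate of the modes, in Sections \ref{secchange} and \ref{secmodes}.

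Only textbook facts are used without proof: the Lax--Milgram lemma, the theorems of Sobolev and Rellich, Caccioppoli's inequality, the smoothness of solutions to cell problems, and the estimate \eqref{constcoef} for constant coefficients.

\subsection{Organization of the paper}

Section \ref{secvar} constructs the lifted solution. Section \ref{secconst} contains the identity linking $A$ to $A^0$, and deduces uniqueness from it. Neither section assumes anything on $n$. In Section \ref{seccv} we prove the convergence and compute the tail.

\subsection{Notations}

Let $\Pi:=\Id-n\otimes n$ and $Q:=\T^d\times(0,\infty)$, with variables $(\theta,t)$. On $Q$ we use the commuting derivatives
\[
\partial'_\alpha:=(\Pi\nabla_\theta)_\alpha,\qquad D_\alpha:=\partial'_\alpha+n_\alpha\partial_t .
\]
Note that $n\cdot D=n_\alpha D_\alpha=\partial_t$. For a smooth periodic function $b$ we put $\widetilde b(\theta,t):=b(\theta+tn)$.

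The space $H^\infty(Q):=\bigcap_m H^m(Q)$ is stable under differentiation and under multiplication by any such $\widetilde b$. Sobolev's inequality on the slabs $\T^d\times(j,j+1)$ shows that every $F\in H^\infty(Q)$ is bounded and smooth on $\overline Q$, with
\begin{equation}\label{sob}
\|F(\cdot,t)\|_{L^\infty(\T^d)}\xrightarrow[t\to\infty]{}0,
\qquad
\int_0^\infty\|F(\cdot,t)\|^2_{L^\infty(\T^d)}\,dt<\infty.
\end{equation}
Fourier coefficients in $\theta$ are written $\widehat F(\xi,t)$, $\xi\in\Z^d$. Finally, $B_r^+:=B(0,r)\cap\Omega_{n,0}$.

\section{Review of the variational construction}\label{secvar}

For $F$ smooth on $\overline Q$ and $a\in\R$, define a function on $\overline{\Omega_{n,a}}$ by
\[
F_a(y):=F(y-tn,t),\qquad t:=y\cdot n-a.
\]
Then $\nabla F_a=(DF)_a$ and $(\widetilde b)_a=b$. Moreover, every value of $F$ is recovered in this way, since $F(\theta,t)=F_a(\theta+tn)$ for $a=\theta\cdot n$. Hence $V_a$ solves \eqref{sysbl} for all $a$ at once if $V$ is a smooth solution of
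\begin{equation}\label{lifted}
\left\{\begin{array}{rll}
-D_\alpha\bigl(\widetilde A^{\alpha\beta}D_\beta V\bigr)&=0,& t>0,\\
V&=v_0(\theta),& t=0.
\end{array}\right.
\end{equation}

\begin{prop}[\cite{GVM11}]\label{propV}
System \eqref{lifted} has a solution $V\in C^\infty(\overline Q)$ with $DV\in H^\infty(Q)$.
\end{prop}

\begin{proof}
Let $X$ be the completion of $C_c^\infty(Q;\R^N)$ for the norm $\|DW\|_{L^2(Q)}$. It is a space of locally square integrable functions, because $W=\int_0^t n\cdot DW$. By (A1) and the Lax--Milgram lemma, for each $f\in L^2(Q)$ there is a unique $W\in X$ with
\[
-D\cdot\widetilde ADW=D\cdot f,
\]
and $\|DW\|_{L^2}\leq\lambda^{-1}\|f\|_{L^2}$.

Translations in $\theta$ preserve $X$ and commute with $D$. If $\partial_{\theta_j}f\in L^2(Q)$, the same estimate therefore bounds in $X$ the difference quotients of $W$ in the direction $\theta_j$. Thus $\partial_{\theta_j}W$ belongs to $X$, and it solves the same system with $f$ replaced by $\partial_{\theta_j}f+(\partial_{\theta_j}\widetilde A)DW$. By induction, if all $\theta$-derivatives of $f$ are in $L^2(Q)$, then so are all $\theta$-derivatives of $DW$.

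Choose $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=1$, take $f:=\widetilde AD(\varphi(t)v_0(\theta))$, and set $V:=W+\varphi v_0$. Then $V$ solves \eqref{lifted}, and all $\theta$-derivatives of $DV$ are in $L^2(Q)$. For the derivatives in $t$, we have, in the sense of distributions,
\begin{align*}
\partial_tD_\beta V&=\partial'_\beta(n\cdot DV)+n_\beta\partial_t^2V,\\
n_\alpha n_\beta\widetilde A^{\alpha\beta}\partial_t^2V&=-(D_\alpha\widetilde A^{\alpha\beta})D_\beta V-\widetilde A^{\alpha\beta}\partial'_\alpha D_\beta V-n_\alpha\widetilde A^{\alpha\beta}\partial'_\beta(n\cdot DV),
\end{align*}
the second line being the equation. The matrix $n_\alpha n_\beta A^{\alpha\beta}$ is invertible by (A1). So $\partial_tDV$ is a linear combination of the entries of $DV$ and $\nabla_\theta DV$, with coefficients of the form $\widetilde b$. Induction on the number of $t$-derivatives gives $DV\in H^\infty(Q)$. Finally, $V=v_0+\int_0^tn\cdot DV$ is smooth on $\overline Q$.
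\end{proof}

From now on $v_{bl}:=V_a$. It is a smooth solution of \eqref{sysbl}, and \eqref{graddecay} follows from \eqref{sob} applied to $DV$. We do not know yet that it is bounded.

\section{Reduction to constant coefficients and uniqueness}\label{secconst}

\subsection{An identity involving the homogenized operator}

Put
\[
\psi^\alpha:=(\chi^{*,\alpha})^T,\qquad
q^{\alpha\gamma}:=\bigl(\delta_{\alpha\beta}\Id+\partial_\beta\psi^\alpha\bigr)A^{\beta\gamma}.
\]
The transpose of the cell problem for $\chi^{*,\alpha}$ reads $\partial_\gamma q^{\alpha\gamma}=0$. Consequently, for any smooth periodic matrices $\phi^\gamma$,
\[
\int_{\T^d}q^{\alpha\gamma}=\int_{\T^d}\bigl(\delta_{\alpha\beta}\Id+\partial_\beta\psi^\alpha\bigr)A^{\beta\eta}\bigl(\delta_{\eta\gamma}\Id+\partial_\eta\phi^\gamma\bigr).
\]
Taking $\phi=\chi$ and using \eqref{cell} gives $\int_{\T^d}q^{\alpha\gamma}=A^{0,\alpha\gamma}$. Taking $\phi=\chi^*$ gives, with $w:=\chi^{*,\gamma}p_\gamma$,
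\begin{equation}\label{ell0}
A^{0,\alpha\gamma}p_\gamma\cdot p_\alpha=\int_{\T^d}A^{\beta\eta}(p_\eta+\partial_\eta w)\cdot(p_\beta+\partial_\beta w)\geq\lambda|p|^2 .
\end{equation}
In particular $A^0_n$ is invertible.

Let $\Theta^{\alpha\gamma}$ be the mean-zero periodic solution of $\Delta\Theta^{\alpha\gamma}=q^{\alpha\gamma}-A^{0,\alpha\gamma}$. The periodic function $\partial_\gamma\Theta^{\alpha\gamma}$ is harmonic and has mean zero, so it vanishes. The flux corrector $\sigma^{\alpha\beta\gamma}:=\partial_\beta\Theta^{\alpha\gamma}-\partial_\gamma\Theta^{\alpha\beta}$ therefore satisfies
\begin{equation}\label{sigma}
\sigma^{\alpha\beta\gamma}=-\sigma^{\alpha\gamma\beta},\qquad
\partial_\beta\sigma^{\alpha\beta\gamma}=q^{\alpha\gamma}-A^{0,\alpha\gamma}.
\end{equation}
We define smooth periodic matrices by
\[
K^{\alpha\beta\gamma}:=\psi^\alpha A^{\beta\gamma}-\sigma^{\alpha\beta\gamma}.
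\]

\begin{lem}\label{lemid}
If $u$ is smooth and $\nabla\cdot A\nabla u=0$ in an open set, then in that set
\begin{equation}\label{identity}
A^{0,\alpha\beta}\partial_\alpha\partial_\beta u=\partial_\alpha\partial_\beta\bigl(K^{\alpha\beta\gamma}\partial_\gamma u\bigr).
\end{equation}
\end{lem}

\begin{proof}
The equation and \eqref{sigma} give, respectively,
\[
\partial_\beta\bigl(\psi^\alpha A^{\beta\gamma}\partial_\gamma u\bigr)=(q^{\alpha\gamma}-A^{\alpha\gamma})\partial_\gamma u,
\qquad
\partial_\beta\bigl(\sigma^{\alpha\beta\gamma}\partial_\gamma u\bigr)=(q^{\alpha\gamma}-A^{0,\alpha\gamma})\partial_\gamma u.
\]
Subtracting, $\partial_\beta(K^{\alpha\beta\gamma}\partial_\gamma u)=(A^{0,\alpha\gamma}-A^{\alpha\gamma})\partial_\gamma u$. Apply $\partial_\alpha$ and use the equation once more.
\end{proof}

\subsection{Uniqueness}

We recall the boundary estimate for constant coefficients satisfying \eqref{ell0}. If $u\in H^1(B_r^+)$ solves $\nabla\cdot A^0\nabla u=0$ and vanishes on the flat part of $\partial B_r^+$, then
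\begin{equation}\label{constcoef}
\sup_{B^+_{r/2}}|\nabla u|\leq\frac Cr\Bigl(\fint_{B_r^+}|u|^2\Bigr)^{1/2},
\end{equation}
with $C$ independent of $r$ and $u$. This is the usual $H^m$ regularity up to the boundary, followed by Sobolev's inequality and scaling; see \cite[Chapter 4]{GM12}.

\begin{prop}\label{propuniq}
Let $u\in C^\infty(\overline{\Omega_{n,a}})$ solve \eqref{sysbl} with $v_0=0$. If $|u(y)|\leq C(1+|y|)^\nu$ for some $0\leq\nu<1$, then $u=0$.
\end{prop}

\begin{proof}
Suppose that $u\neq0$, and fix $\mu\in(\nu,1)$. The function
\[
m(R):=R^{-\mu}\Bigl(\fint_{B_R^+}|u(an+y)|^2\,dy\Bigr)^{1/2}
\]
is continuous, positive for large $R$, and tends to $0$ at infinity. For each integer $j\geq1$, let $R_j$ be a point where $m$ attains its maximum over $[j,\infty)$. The functions $u_j(x):=u(an+R_jx)/(R_j^\mu m(R_j))$ satisfy
\begin{equation}\label{normal}
\fint_{B_1^+}|u_j|^2=1,\qquad\fint_{B_r^+}|u_j|^2\leq r^{2\mu}\quad\text{for all }r\geq1.
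\end{equation}
They vanish on $\partial\Omega_{n,0}$ and solve systems with the same bounds and ellipticity constant as $A$. By Caccioppoli's inequality they are bounded in each $H^1(B_r^+)$. A subsequence converges, weakly in $H^1(B_r^+)$ and strongly in $L^2(B_r^+)$ for every $r$, to a function $u_\infty$. This limit vanishes on $\partial\Omega_{n,0}$ and satisfies \eqref{normal}.

After rescaling, \eqref{identity} becomes
\[
A^{0,\alpha\beta}\partial_\alpha\partial_\beta u_j=R_j^{-1}\,\partial_\alpha\partial_\beta\bigl(K^{\alpha\beta\gamma}(an+R_jx)\,\partial_\gamma u_j\bigr).
\]
The right-hand side tends to $0$ in the sense of distributions, so $\nabla\cdot A^0\nabla u_\infty=0$. By \eqref{constcoef} and \eqref{normal}, $\sup_{B^+_{r/2}}|\nabla u_\infty|\leq Cr^{\mu-1}$ for all $r\geq1$. Hence $u_\infty$ is constant, and the boundary condition forces $u_\infty=0$. This contradicts \eqref{normal}.
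\end{proof}

\section{Convergence towards the tail}\label{seccv}

\subsection{A change of unknown}\label{secchange}

Let $V$ be given by Proposition \ref{propV}. Lemma \ref{lemid} applies to $V_a$ for every $a$, so that on $Q$
\[
A^{0,\alpha\beta}D_\alpha D_\beta V=D_\alpha D_\beta F^{\alpha\beta},
\qquad
F^{\alpha\beta}:=\widetilde K^{\alpha\beta\gamma}D_\gamma V\in H^\infty(Q).
\]
The only term on the right without a tangential derivative is $\partial_t^2(n_\alpha n_\beta F^{\alpha\beta})$. We absorb it into the unknown by setting
\begin{equation}\label{defU}
\Phi:=(A^0_n)^{-1}n_\alpha n_\beta F^{\alpha\beta}\in H^\infty(Q),\qquad U:=V-\Phi.
\end{equation}
Then $U\in C^\infty(\overline Q)$ and $DU\in H^\infty(Q)$.

\begin{lem}\label{lemU}
There are functions $S^{\alpha\beta}\in H^\infty(Q)$ such that
\begin{equation}\label{eqU}
D_\alpha\bigl(A^{0,\alpha\beta}D_\beta U-\partial'_\beta S^{\alpha\beta}\bigr)=0.
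\end{equation}
\end{lem}

\begin{proof}
Let $E^{\alpha\beta}:=F^{\alpha\beta}-A^{0,\alpha\beta}\Phi\in H^\infty(Q)$. Then $A^{0,\alpha\beta}D_\alpha D_\beta U=D_\alpha D_\beta E^{\alpha\beta}$, and $n_\alpha n_\beta E^{\alpha\beta}=0$ by the choice of $\Phi$. Therefore
\[
D_\alpha D_\beta E^{\alpha\beta}=D_\alpha\partial'_\beta E^{\alpha\beta}+\partial_t\partial'_\beta\bigl(n_\gamma E^{\beta\gamma}\bigr).
\]
Since $\partial_t=n_\alpha D_\alpha$, we may take $S^{\alpha\beta}:=E^{\alpha\beta}+n_\alpha n_\gamma E^{\beta\gamma}$.
\end{proof}

\subsection{An estimate without small divisors}\label{secmodes}

Fix $\xi\in\Z^d$ and write
\[
k:=2\pi\Pi\xi,\qquad D^k:=ik+n\frac{d}{dt},\qquad u(t):=\widehat U(\xi,t),\qquad s^{\alpha\beta}(t):=\widehat S^{\alpha\beta}(\xi,t).
\]
In this subsection $\|\cdot\|$ is the norm of $L^2(0,\infty)$. As \eqref{eqU} has constant coefficients, the modes decouple:
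\begin{equation}\label{ode}
D^k_\alpha\bigl(A^{0,\alpha\beta}D^k_\beta u-ik_\beta s^{\alpha\beta}\bigr)=0\quad\text{on }(0,\infty).
\end{equation}

\begin{lem}\label{lemmode}
If $k=0$, then $u$ is constant. If $k\neq0$, then $u(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{key}
\sup_{t\geq0}|u(t)|\leq|u(0)|+C\bigl(|u(0)|+|k|^{1/2}\|s\|\bigr),
\end{equation}
where $C$ depends only on $A^0$.
\end{lem}

\begin{proof}
Because $k\cdot n=0$, any function $w$ satisfies $|D^kw|^2=|k|^2|w|^2+|w'|^2$. Moreover $\|D^ku\|<\infty$, since $DU\in L^2(Q)$.

If $k=0$, then \eqref{ode} reads $A^0_nu''=0$. So $u'$ is constant and square integrable, hence zero.

If $k\neq0$, then $u\in H^1(0,\infty)$, so $u(t)\to0$. Let $g(t):=e^{-|k|t}u(0)$, for which $\|D^kg\|=|k|^{1/2}|u(0)|$. Test \eqref{ode} with $w:=u-g\in H^1_0(0,\infty)$:
\[
\int_0^\infty A^{0,\alpha\beta}D^k_\beta w\cdot\overline{D^k_\alpha w}
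=\int_0^\infty\bigl(ik_\beta s^{\alpha\beta}-A^{0,\alpha\beta}D^k_\beta g\bigr)\cdot\overline{D^k_\alpha w}.
\]
Since $A^0$ is real, \eqref{ell0} shows that the real part of the left-hand side is at least $\lambda\|D^kw\|^2$. Thus
\[
\|D^kw\|\leq C\bigl(|k|^{1/2}|u(0)|+|k|\,\|s\|\bigr).
\]
On the other hand, for every $t\geq0$,
\[
|w(t)|^2\leq2\|w\|\,\|w'\|\leq|k|^{-1}\|D^kw\|^2 .
\]
These two inequalities and $|g(t)|\leq|u(0)|$ give \eqref{key}.
\end{proof}

\subsection{The convergence proof}

Assume now that $n\notin\R\mathbb Q^d$. This means exactly that $\Pi\xi\neq0$ for all $\xi\in\Z^d\setminus\{0\}$. By \eqref{key} and $|k|\leq2\pi|\xi|$,
\[
\sum_{\xi\neq0}\sup_{t\geq0}|\widehat U(\xi,t)|\leq C\sum_{\xi\neq0}\Bigl(|\widehat U(\xi,0)|+|\xi|^{1/2}\|\widehat S(\xi,\cdot)\|_{L^2(0,\infty)}\Bigr)<\infty.
\]
Indeed, $U(\cdot,0)$ is smooth and $S\in H^\infty(Q)$, so both terms decay faster than any power of $|\xi|$. The zero mode of $U$ is constant in $t$, and we define
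\begin{equation}\label{deftail}
v^\infty_{bl}:=\widehat U(0,0)=\int_{\T^d}\bigl(v_0(\theta)-\Phi(\theta,0)\bigr)\,d\theta .
\end{equation}
Then
\[
\|V(\cdot,t)-v^\infty_{bl}\|_{L^\infty(\T^d)}\leq\|\Phi(\cdot,t)\|_{L^\infty(\T^d)}+\sum_{\xi\neq0}|\widehat U(\xi,t)|.
\]
The right-hand side is bounded in $t$. It tends to $0$ as $t\to\infty$, by \eqref{sob} for the first term and by Lemma \ref{lemmode} and dominated convergence for the second.

Hence $v_{bl}=V_a$ is bounded and converges uniformly to $v_{bl}^\infty$. Neither $V$ nor $v^\infty_{bl}$ involves $a$. Together with Section \ref{secvar} and Proposition \ref{propuniq}, this proves points (1) and (2) of Theorem \ref{main}.

\begin{rem}
If $n\in\R\mathbb Q^d$, all the modes with $\Pi\xi=0$ are constant in $t$. The same proof then shows that $v_{bl}$ converges to $\sum_{\Pi\xi=0}\widehat U(\xi,0)e^{2i\pi(\xi\cdot n)a}$. This accounts for the dependence on $a$ in the case (RAT).
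\end{rem}

\subsection{The expression of the tail}

It remains to bring \eqref{deftail} to the form \eqref{formula}. Unless stated otherwise, integrals are over $\T^d$ and functions on $\overline Q$ are evaluated at $t=0$. By \eqref{defU} and the definition of $K$,
\[
A^0_nv^\infty_{bl}=\int A^0_nv_0+\int n_\alpha n_\beta\sigma^{\alpha\beta\gamma}D_\gamma V-\int n_\alpha n_\beta\psi^\alpha A^{\beta\gamma}D_\gamma V.
\]
At $t=0$ we have $D_\gamma V=\partial_\gamma v_0+n_\gamma(\partial_tV-n\cdot\nabla v_0)$, while $n_\beta n_\gamma\sigma^{\alpha\beta\gamma}=0$. So $D_\gamma V$ can be replaced by $\partial_\gamma v_0$ in the second integral. Integrating by parts and using \eqref{sigma}, this integral equals $\int n_\alpha n_\beta(q^{\alpha\beta}-A^{0,\alpha\beta})v_0$. Therefore
\begin{equation}\label{tail1}
A^0_nv^\infty_{bl}=\int n_\alpha n_\gamma q^{\alpha\gamma}v_0-\int n_\alpha n_\beta\psi^\alpha A^{\beta\gamma}D_\gamma V.
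\end{equation}

Let $V^{*,\alpha}$ be the lifted solution with coefficients $A^*$ and data $-\chi^{*,\alpha}$, constructed column by column, and let $Z^\alpha:=(V^{*,\alpha})^T$. Then $D_\beta(D_\gamma Z^\alpha\widetilde A^{\gamma\beta})=0$ in $Q$, and $Z^\alpha=-\psi^\alpha$ at $t=0$. On $Q$, consider
\[
J^{\alpha\beta}:=Z^\alpha\widetilde A^{\beta\gamma}D_\gamma V-D_\gamma Z^\alpha\widetilde A^{\gamma\beta}V.
\]
The equations for $V$ and $Z^\alpha$ give $D_\beta J^{\alpha\beta}=0$, so $\int n_\beta J^{\alpha\beta}(\theta,t)\,d\theta$ does not depend on $t$. It tends to $0$ as $t\to\infty$, because $V$ and $Z^\alpha$ are bounded while $DV$ and $DZ^\alpha$ tend uniformly to $0$. It therefore vanishes at $t=0$, which reads
\[
-\int n_\beta\psi^\alpha A^{\beta\gamma}D_\gamma V=\int n_\gamma D_\beta Z^\alpha A^{\beta\gamma}v_0 .
\]
Inserting this in \eqref{tail1}, we obtain
\begin{equation}\label{tail2}
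A^0_nv^\infty_{bl}=n_\alpha n_\gamma\int\bigl(\delta_{\alpha\beta}\Id+\partial_\beta\chi^{*,\alpha}+D_\beta V^{*,\alpha}\bigr)^TA^{\beta\gamma}v_0 .
\end{equation}

For $y\in\partial\Omega_{n,0}$ we have $\partial_\beta v^{*,\alpha}_{bl}(y)=D_\beta V^{*,\alpha}(y,0)$. The function averaged in \eqref{formula} is thus the restriction to $\partial\Omega_{n,0}$ of the smooth periodic integrand in \eqref{tail2}. The mean $\mathcal M$ of such a restriction is the integral over $\T^d$: the Fourier series converges absolutely, and $\mathcal M\{e^{2i\pi\xi\cdot y}\}=0$ whenever $\Pi\xi\neq0$. This proves \eqref{formula} and completes the proof of Theorem \ref{main}.\qed

\begin{rem}\label{remgreen}
In \cite[(6.4)]{Pra13}, the factor $n_\alpha(A^0_n)^{-1}$ of \eqref{formula} is written as
\[
\int_{\partial\Omega_{n,0}}\partial_{\tilde y_\alpha}G^0(n,\tilde y)\,d\tilde y,
\]
where $G^0$ is the Green kernel of the constant coefficient operator $-\nabla\cdot A^0\nabla$ in $\Omega_{n,0}$. The two expressions agree. Indeed, $G^0(n,\cdot)$ vanishes on the boundary, so $\partial_{\tilde y_\alpha}G^0=n_\alpha\,(n\cdot\nabla_{\tilde y})G^0$ there. As $n$ is the inward normal, the Poisson kernel of this operator is
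\[
\partial_{\tilde y_\alpha}G^0A^{0,\alpha\beta}n_\beta=\bigl((n\cdot\nabla_{\tilde y})G^0\bigr)A^0_n .
\]
It reproduces constants, so its integral over $\partial\Omega_{n,0}$ is $\Id$.
\end{rem}

\begin{thebibliography}{AKMP17}

\bibitem[AA99]{AA99}
G.~Allaire and M.~Amar,
\emph{Boundary layer tails in periodic homogenization},
ESAIM Control Optim. Calc. Var. \textbf{4} (1999), 209--243.

\bibitem[AKMP17]{AKMP17}
S.~Armstrong, T.~Kuusi, J.-C.~Mourrat and C.~Prange,
\emph{Quantitative analysis of boundary layers in periodic homogenization},
Arch. Ration. Mech. Anal. \textbf{226} (2017), 695--741.

\bibitem[AL87]{AL87}
M.~Avellaneda and F.-H.~Lin,
\emph{Compactness methods in the theory of homogenization},
Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem[AL89]{AL89}
M.~Avellaneda and F.-H.~Lin,
\emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques},
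C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989), 245--250.

\bibitem[Ale16]{Ale16}
H.~Aleksanyan,
\emph{Slow convergence in periodic homogenization problems for divergence type elliptic operators},
SIAM J. Math. Anal. \textbf{48} (2016); arXiv:1509.04104.

\bibitem[DGO20]{DGO20}
M.~Duerinckx, A.~Gloria and F.~Otto,
\emph{Robustness of the pathwise structure of fluctuations in stochastic homogenization},
Probab. Theory Related Fields \textbf{178} (2020); arXiv:1807.11781.

\bibitem[FZ19]{FZ19}
W.~M.~Feldman and Y.~P.~Zhang,
\emph{Continuity properties for divergence form boundary data homogenization problems},
Anal. PDE \textbf{12} (2019), no.~8; arXiv:1801.10604.

\bibitem[GM12]{GM12}
M.~Giaquinta and L.~Martinazzi,
\emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs},
2nd ed., Edizioni della Normale, Pisa, 2012.

\bibitem[GVM11]{GVM11}
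D.~G\'erard-Varet and N.~Masmoudi,
\emph{Homogenization in polygonal domains},
J. Eur. Math. Soc. \textbf{13} (2011), 1477--1503.

\bibitem[GVM12]{GVM12}
D.~G\'erard-Varet and N.~Masmoudi,
\emph{Homogenization and boundary layers},
Acta Math. \textbf{209} (2012), 133--178.

\bibitem[JKO94]{JKO94}
V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik,
\emph{Homogenization of differential operators and integral functionals},
Springer, Berlin, 1994.

\bibitem[JO22]{JO22}
M.~Josien and F.~Otto,
\emph{The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative stochastic homogenization},
J. Funct. Anal. \textbf{283} (2022); arXiv:2005.08811.

\bibitem[Mos26]{Mos26}
S.~Moskow,
\emph{A cell problem for the boundary density and approximation of boundary correctors in homogenization theory},
arXiv:2610.17026 (2026).

\bibitem[MV97]{MV97}
S.~Moskow and M.~Vogelius,
\emph{First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof},
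Proc. Roy. Soc. Edinburgh Sect. A \textbf{127} (1997), 1263--1299.

\bibitem[Pra13]{Pra13}
C.~Prange,
\emph{Asymptotic analysis of boundary layer correctors in periodic homogenization},
SIAM J. Math. Anal. \textbf{45} (2013), 345--387; arXiv:1205.1472.

\bibitem[SZ20]{SZ20}
Z.~Shen and J.~Zhuge,
\emph{Regularity of homogenized boundary data in periodic homogenization of elliptic systems},
J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1707.03160.

\end{thebibliography}

\end{document}
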